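\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\uU}{\mathcal{U}}
\newcommand{\fieldk}{\mathbf{k}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\im}{\operatorname{im}}

\title{Diagrammatic categorification of the Chebyshev recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Khovanov and Sazdanovi\'c showed that the standard modules over a degenerate Temperley--Lieb category have explicit finite projective resolutions and categorify the Chebyshev polynomials of the second kind. We deduce their theorem from one short exact sequence, which inserts a single arc into a diagram and lifts the three-term recurrence.
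\end{abstract}

\maketitle

\section{Introduction}

A family of orthogonal polynomials can be specified by an inner product or by a three-term recurrence. In a categorification one expects the inner product to come from hom spaces, and the recurrence from short exact sequences.

Khovanov and Sazdanovi\'c \cite{KS} started from the inner product for the Chebyshev polynomials $\uU_n$. They defined an algebra of crossingless matchings with Grothendieck ring $\Z[x]$, whose indecomposable projective modules $P_n$ have symbols $x^n$. Their main result \cite[Theorem 3.5]{KS} gives an explicit finite projective resolution of the standard module $M_n$ and shows that $[M_n]=\uU_n$. The proof writes down the whole differential, splits the resulting complex of vector spaces into one summand for each diagram, and identifies each summand with an anticommutative cube by listing the factorizations of that diagram. The Euler characteristic is then recognized from the binomial formula for $\uU_n$.

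In this paper we start from the recurrence instead. We place $M_n=M_{n,0}$ in a family of modules $M_{n,r}$ with $r$ extra endpoints, and check on bases that inserting one arc gives an exact sequence
\[
0\lra M_{n-1,r}\lra M_{n,r+1}\lra M_{n+1,r}\lra 0 .
\]
The modules $M_{0,r}$ and $M_{1,r}$ are projective, so mapping cones resolve all the others, and the symbols obey the Chebyshev recurrence by construction. This argument needs no decomposition into cubes, no cancellation of signs and no formula for the coefficients of $\uU_n$. The explicit differential and the binomial formula are read off afterwards.

The recursive structure of the complexes goes back to Khovanov's work on $sl(2)$ \cite{Kh}. Sections~\ref{sec-cheb} and~\ref{sec-earlier} discuss this and other precedents. We use no result of \cite{KS}. From homological algebra we need only the long exact sequence of a cone and the uniqueness of projective resolutions up to homotopy.

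\section{Background and motivation}

\subsection{The diagram algebra and its Grothendieck ring}

We recall the definitions of \cite{KS}, writing $A$ for the algebra called $A^c$ there. Fix a field $\fieldk$. A \emph{diagram} is a crossingless matching in a vertical strip, with finitely many endpoints on its left and right sides. An arc with both ends on the same side is a left or right \emph{return}. We number the right endpoints $1,2,\dots$ from the bottom.

Diagrams form a $\fieldk$-basis of $A$. The product $ab$ is obtained by gluing the right side of $a$ to the left side of $b$. It is zero if the numbers of endpoints on these sides differ, or if two returns of the factors lie on the same component of the glued picture. Thus circles and zigzags vanish, and $A$ is graded by the number of returns. Its degree zero part is spanned by the orthogonal idempotents $1_n$, $n\ge 0$, where $1_n$ consists of $n$ horizontal lines.

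All modules are left modules with $M=\bigoplus_n 1_nM$. The projective module $P_n=A1_n$ has a basis of diagrams with $n$ right endpoints, and $\Hom(P_m,P_n)$ is the finite-dimensional space $1_mA1_n$, acting by right multiplication. A right return of $b$ persists in any nonzero product $ab$, so the diagrams that have a right return span a submodule of $P_n$. The quotient is the \emph{standard module} $M_n$.

Write $a\otimes b$ for the diagram $a$ placed above the diagram $b$. This defines a monoidal structure on finite direct sums of the $P_n$, with $P_m\otimes P_n=P_{m+n}$. Let $K_0(A)$ be the split Grothendieck group of finitely generated projective modules. It is computed by the usual conjugation trick for idempotents.

\begin{prop}\label{prop-K0}
A finitely generated projective module $P$ is isomorphic to a finite sum $\bigoplus_n P_n^{a_n}$, with unique multiplicities $a_n$. Hence $[P_n]\mapsto x^n$ is a ring isomorphism $K_0(A)\cong\Z[x]$.
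\end{prop}

\begin{proof}
Write $P\cong\im e$ for an idempotent endomorphism $e$ of a finite sum $F=\bigoplus_n P_n^{m_n}$. The algebra $\End(F)$ is finite-dimensional and nonnegatively graded, with degree zero part $\prod_n \mathrm{Mat}_{m_n}(\fieldk)$. The degree zero component $e_0$ of $e$ is an idempotent. The element $u=ee_0+(1-e)(1-e_0)$ has degree zero component $1$, so it is invertible, and $eu=ue_0$. Therefore $P\cong\im e_0\cong\bigoplus_n P_n^{a_n}$, where the $a_n$ are the ranks of the blocks of $e_0$. They are unique because $a_n=\dim 1_n(P/A_{>0}P)$.
\end{proof}

\subsection{Cones and symbols of complexes}\label{sec-cones}

The cone of a chain map $f:X\to Z$ has terms $Z_k\oplus X_{k-1}$ and differential
\begin{equation}\label{eq-cone}
d(z,y)=(dz+fy,\,-dy).
\end{equation}
It contains $Z$ as a subcomplex, and there is a long exact sequence \cite[Section 1.5]{We}
\begin{equation}\label{eq-les}
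\cdots\lra H_k(X)\stackrel{f}{\lra}H_k(Z)\lra H_k(\Cone f)\lra H_{k-1}(X)\stackrel{f}{\lra}\cdots .
\end{equation}

A bounded complex $X$ of finitely generated projectives has the symbol $[X]=\sum_k(-1)^k[X_k]$ in $K_0(A)$, and $[\Cone f]=[Z]-[X]$. An exact complex of this kind splits and has symbol zero, so homotopy equivalent complexes have equal symbols. Since every bounded complex is built from its terms by cones, the symbol identifies the Grothendieck group of the homotopy category of these complexes with $K_0(A)$. Any two projective resolutions of a module are homotopy equivalent \cite[Section 2.2]{We}. Thus a module $M$ resolved by such an $X$ determines an object of the homotopy category, and a symbol $[M]=[X]$.

\subsection{Chebyshev polynomials and $sl(2)$}\label{sec-cheb}

The Chebyshev polynomials of the second kind, rescaled to the interval $[-2,2]$, are defined by
\begin{equation}\label{eq-rec}
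\uU_0=1,\qquad \uU_1=x,\qquad \uU_{n+1}=x\,\uU_n-\uU_{n-1}.
\end{equation}
For the irreducible $sl(2)$-modules $V_n$ this recurrence lifts to $V_1\otimes V_n\cong V_{n+1}\oplus V_{n-1}$. Khovanov \cite[Theorem 1]{Kh} resolved $V_n$ by tensor powers of $V_1$, using an induction on $n$ that rests on this decomposition and on the exactness of tensoring with $V_1$. We follow the pattern of his induction. Over $A$, however, the functor of adding a strand is not exact (see Section~\ref{sec-ind}). We get around this by proving the statement for any number $r$ of added strands at once.

\section{Categorification of the recurrence and resolutions of standard modules}

Call a diagram \emph{$n$-free} if no two of its right endpoints $1,\dots,n$ are joined. For $n,r\ge0$, the diagrams in $P_{n+r}$ that are not $n$-free span a submodule. Let $M_{n,r}$ be the quotient. It has a basis of $n$-free diagrams with $n+r$ right endpoints, and
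\begin{equation}\label{eq-ends}
M_{n,0}=M_n,\qquad M_{0,r}=P_r,\qquad M_{1,r}=P_{r+1}.
\end{equation}

Let $c\in 1_0A1_2$ be the diagram consisting of one right return. For $n\ge1$ consider the module map
\begin{equation}\label{eq-insert}
P_{n+r-1}\lra P_{n+r+1},\qquad a\longmapsto a'=a\,(1_r\otimes c\otimes 1_{n-1}).
\end{equation}
It prolongs the arcs of $a$ and inserts a new return, see Figure~\ref{fig-insert}. So it maps the diagrams in $P_{n+r-1}$ bijectively onto the diagrams in $P_{n+r+1}$ in which the right endpoints $n$ and $n+1$ are joined.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[very thick,scale=.45]
\begin{scope}
\draw[thin,dashed] (0,0.4)--(0,6.6) (4,0.4)--(4,6.6);
\draw (0,1)--(4,1) (0,6)--(4,6);
\draw (4,2) arc (270:90:1.5);
\foreach \hgt/\lab in {1/1,2/2,5/3,6/4}
  \node[right] at (4,\hgt) {\scriptsize $\lab$};
\end{scope}
\node at (7.2,3.5) {$\longmapsto$};
\begin{scope}[xshift=9.5cm]
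\draw[thin,dashed] (0,0.4)--(0,6.6) (4,0.4)--(4,6.6);
\draw (0,1)--(4,1) (0,6)--(4,6);
\draw (4,2) arc (270:90:1.5);
\draw (4,3) arc (270:90:0.5);
\foreach \hgt in {1,...,6}
  \node[right] at (4,\hgt) {\scriptsize $\hgt$};
\end{scope}
\end{tikzpicture}
\caption{The map $a\mapsto a'$ for $n=3$, $r=2$. Here $a$ is $2$-free, while $a'$ is $3$-free but not $4$-free.}\label{fig-insert}
\end{figure}

\begin{prop}\label{prop-ses}
For $n\ge1$ and $r\ge0$, the map \eqref{eq-insert} and the natural projection give an exact sequence
\[
0\lra M_{n-1,r}\lra M_{n,r+1}\lra M_{n+1,r}\lra 0 .
\]
\end{prop}

\begin{proof}
Since the endpoint $n$ of $a'$ is joined to $n+1$, the diagram $a'$ is $n$-free if and only if $a$ is $(n-1)$-free. So the first map is well defined and injective, and its image is spanned by the $n$-free diagrams in which $n+1$ is joined to $n$.

The kernel of the projection is spanned by the $n$-free diagrams in which $n+1$ is joined to some $i\le n$. Endpoints strictly between $i$ and $n+1$ could only be joined to each other, which is impossible in an $n$-free diagram. Hence $i=n$, and the kernel equals the image.
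\end{proof}

We now define bounded complexes $C_n$ by imitating \eqref{eq-rec}. Put $C_0=P_0$ and $C_1=P_1$, both in degree zero, and for $n\ge 1$ let
\begin{equation}\label{eq-Cn}
C_{n+1}=\Cone(f_n),\qquad
f_n:\ C_{n-1}\xrightarrow{\ c\otimes \mathrm{id}\ }P_1\otimes P_1\otimes C_{n-1}\ \subset\ P_1\otimes C_n .
\end{equation}
The inclusion $P_1\otimes C_{n-1}\subset C_n$ used here is an equality for $n=1$. For $n>1$ it is the inclusion of the target of $f_{n-1}$ into its cone. Thus $f_n$ is a composition of chain maps. The complex $C_n$ lives in nonnegative degrees and has $P_n$ in degree zero.

\begin{prop}\label{prop-res}
For all $n,r\ge 0$, the complex $P_r\otimes C_n$, augmented by the quotient map $P_{n+r}\to M_{n,r}$, is a projective resolution of $M_{n,r}$.
\end{prop}

\begin{proof}
We use induction on $n$, for all $r$ simultaneously. The cases $n=0,1$ are \eqref{eq-ends}. For $n\ge1$, the complex $P_r\otimes C_{n+1}$ is the cone of
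\[
1_r\otimes f_n:\ P_r\otimes C_{n-1}\lra P_{r+1}\otimes C_n .
\]
By induction the source and the target resolve $M_{n-1,r}$ and $M_{n,r+1}$. In degree zero the map is \eqref{eq-insert}, so on homology it induces the injection of Proposition~\ref{prop-ses}. By \eqref{eq-les}, the only homology of the cone is the cokernel $M_{n+1,r}$, in degree zero.
\end{proof}

To state the theorem in the form given in \cite{KS}, we need notation for the summands of $C_n$. Let $\widetilde Y_{n-2k,n}$ be the set of diagrams obtained by stacking $k$ copies of $c$ and $n-2k$ copies of $1_1$ in any order. It has $\binom{n-k}{k}$ elements. These are the diagrams in $1_{n-2k}A1_n$ with no left returns and no nested right returns. For $\alpha\in\widetilde Y_{n-2k,n}$ and $1\le j\le k$, let $\alpha_j$ be the result of replacing the $j$-th copy of $c$ from the top by $1_2$. Let $b_{\alpha,j}$ be the diagram with a single return that puts this copy back, so that $\alpha=b_{\alpha,j}\,\alpha_j$.

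\begin{theorem}[Khovanov--Sazdanovi\'c]\label{thm-main}
For every $n\ge0$ the standard module $M_n$ has a finite projective resolution
\begin{equation}\label{eq-res}
0\to\cdots\to P_{n-2k}^{\widetilde Y_{n-2k,n}}\to\cdots\to P_{n-2}^{\widetilde Y_{n-2,n}}\to P_n\to M_n\to0 .
\end{equation}
Its $k$-th term has one copy of $P_{n-2k}$ for each $\alpha\in\widetilde Y_{n-2k,n}$. The differential maps the copy $\alpha$ to the copies $\alpha_j$, $1\le j\le k$, by right multiplication by $(-1)^{j-1}b_{\alpha,j}$. Thus $M_n$ determines an object of the bounded homotopy category of finitely generated projective $A$-modules, and in $K_0(A)\cong\Z[x]$ we have
\[
[M_n]\ =\ \uU_n(x)\ =\ \sum_{k=0}^{\lfloor n/2\rfloor}(-1)^k\binom{n-k}{k}x^{n-2k}.
\]
\end{theorem}

\begin{proof}
Proposition~\ref{prop-res} with $r=0$ says that $C_n$ resolves $M_n$. By definition $[C_0]=1$, $[C_1]=x$ and $[C_{n+1}]=x[C_n]-[C_{n-1}]$. Hence $[M_n]=\uU_n$.

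It remains to see that $C_n$ has the stated terms and differential. This is clear for $n=0,1$, and we unwind \eqref{eq-Cn} inductively. A stack with $n+1$ right endpoints has either $1_1$ or $c$ on top. Accordingly, in $C_{n+1}$ give the label $1_1\otimes\alpha$ to the summand $\alpha$ of $P_1\otimes C_n$, and the label $c\otimes\alpha$ to the summand $\alpha$ of $C_{n-1}$, whose degree has gone up by one. On the summand $1_1\otimes\alpha$, the differential \eqref{eq-cone} is that of $C_n$ with a line added on top, as required. On the summand $c\otimes\alpha$, its component $f_n$ goes to the summand $1_2\otimes\alpha$ and is the term $j=1$. Its component $-d$ gives the terms $j\ge2$, since the returns of $\alpha$ have moved one place further from the top.

The binomial formula is now the alternating sum of the terms of \eqref{eq-res}.
\end{proof}

\section{The induction functor, other parameters and related constructions}

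Nothing in this section is needed for Theorem~\ref{thm-main}.

\subsection{The induction functor}\label{sec-ind}

Let $\Ind$ be induction along the homomorphism $a\mapsto1_1\otimes a$ of $A$, as in \cite[Section 4.3]{KS}. It is right exact and agrees with $P_1\otimes-$ on finitely generated projectives. So its left derived functors on $M_n$ are computed by $P_1\otimes C_n$, which resolves $M_{n,1}$. Proposition~\ref{prop-ses} with $r=0$ then becomes a lift of $x\,\uU_n=\uU_{n-1}+\uU_{n+1}$.

\begin{cor}\label{cor-ind}
The higher derived functors of $\Ind$ vanish on standard modules, and for $n\ge1$ there is an exact sequence
$0\to M_{n-1}\to\Ind M_n\to M_{n+1}\to0$.
\end{cor}

The functor $\Ind$ itself is not exact. Let $\bar c\in1_2A1_0$ be the single left return, and let $K$ be the kernel of $\bar c:P_2\to P_0$. It lies in positive degrees. If $\Ind$ were exact, the kernel of $1_1\otimes\bar c:P_3\to P_1$ would be generated by $1_1\otimes K$. Its elements of degree one would then be combinations of diagrams with a horizontal line on top. But this kernel contains $c\otimes1_1$, because $(c\otimes1_1)(1_1\otimes\bar c)$ is a zigzag.

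\subsection{Other values of the circle and the zigzag}

The vanishing of circles and zigzags enters the proof of Theorem~\ref{thm-main} only through Proposition~\ref{prop-K0}. The construction of the resolution uses stacking, the persistence of right returns under left multiplication, and the description of \eqref{eq-insert} on diagrams. All three are available when a circle and a zigzag are assigned arbitrary scalars $d$ and $t$. So the same proof shows that \eqref{eq-res} is exact for each category $TL_{d,t}$ of \cite[Section 2.4]{KS}, over any commutative ring. The case $t=1$ is the usual Temperley--Lieb category.

\subsection{Related constructions}\label{sec-earlier}

The complexes $C_n$ and their description as cones are not new. With arrows reversed, \eqref{eq-Cn} corresponds to the short exact sequence of complexes in the proof of \cite[Theorem 1]{Kh}. Recursions of this type appear in the Chebyshev systems of Beliakova, Hogancamp, Putyra and Wehrli \cite[Section 4]{BHPW}. They also appear in the continuant complexes of Dyckerhoff, Kapranov and Schechtman \cite{DKS} and of Coulembier and Etingof \cite[Section 2.1]{CE}. Those works use duals or adjoints, whereas over $A$ the zigzag relation fails.

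For the usual Temperley--Lieb algebras, Sroka \cite[Theorem D]{Sr} proves exactness of an analogue of \eqref{eq-res} by a decomposition over diagrams like the one in \cite{KS}; see also the complex of innermost cups in \cite[Section 5]{BBRS}. The modules $M_{n,r}$ are analogues of the induced modules $TL_{n+r}\otimes_{TL_n}\mathbf{1}$ of Boyd and Hepworth, who also argue by induction on $n$, using different resolutions \cite[Section 3]{BH}. The sequence in Corollary~\ref{cor-ind} is the counterpart of the classical induction rule for standard modules, see \cite{RS}. Finally, imposing relations one at a time and taking a cone at each step is a familiar way to resolve monomial ideals \cite{HT}.

\end{document}
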